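\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\set}[2]{\ensuremath{\{ #1 \>|\> #2 \}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Simple binary Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, up to Lie superalgebras, the simple finite-dimensional binary Lie superalgebras over an algebraically closed field of characteristic different from $2$ and $3$. The description extends to infinite dimension if some even element acts locally finitely but not locally nilpotently.
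\end{abstract}

\maketitle

\section*{Introduction}

An anticommutative algebra is called \textit{binary Lie} if any two of its elements generate a Lie subalgebra. In characteristic $\ne2$ this amounts to the identity
\begin{equation}\label{bl}
J(a,b,ab)=0,\qquad\text{where } J(a,b,c)=a(bc)+b(ca)+c(ab)
\end{equation}
(see \cite{gainov}). A superalgebra is binary Lie if its Grassmann envelope is.

These algebras were introduced by Malcev \cite{malcev} as tangent algebras of diassociative loops. They include Lie and Malcev algebras. Grishkov \cite{grishkov} proved that a simple finite-dimensional binary Lie algebra of characteristic zero is Malcev. It is therefore either Lie or $7$-dimensional over its centroid \cite{filippov}.

Problem 3.100(d) of the Dniester Notebook \cite{dn}, due to Shestakov, asks for all simple finite-dimensional binary Lie superalgebras. Here the Malcev identity no longer follows, as is shown by the superalgebra $B_2$ with an even basic element $e$, an odd one $\theta$, and products $e\theta=\theta$, $\theta\theta=e$ (see \cite{grs1}). Over the complex numbers, Grishkov, Rasskazova and Shestakov \cite{grs2} reduced the problem to the case of a solvable even part. Recently Abdelwahab and Kaygorodov \cite{ak} finished the complex case. They confirmed the conjecture of Grishkov and Shestakov that $B_2$ is the only non-Lie example with a nonzero odd part. Their argument, and the theorems it rests on, use both finite dimension and characteristic zero.

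Our main result solves Shestakov's problem over all algebraically closed fields of characteristic $\ne2,3$. As usual in such problems, the Lie superalgebras are set aside. The remaining ones are the $7$-dimensional Malcev algebra and a series built from a commutative algebra and a first order differential operator on it. In characteristic zero the finite-dimensional part of this series is just $B_2$. In characteristic $p$ it has members of dimensions $(p^n|p^n)$ and $(p^n-1|p^n)$ for every $n\ge1$, so the Grishkov--Shestakov conjecture does not carry over.

The proof needs only one even element whose adjoint operator is locally finite and has a nonzero eigenvalue. It therefore applies in any dimension. In particular, simple locally finite binary Lie algebras are Malcev. We do not settle the infinite-dimensional case without such an element.

Root spaces are a classical tool in this subject, see \cite{grishkov}. Our superalgebras are patterned on the $(-1,1)$-superalgebras of vector type \cite{shestakov}. Prime binary Lie superalgebras were constructed in \cite{grs1}, and some of ours may well be among them; our claim is that the list is complete. The derivations $\sigma$ of \S\ref{sec-one} play the role of the functional $\sigma$ of \cite{ak}, which vanishes in the setting of that paper.

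In \S\ref{sec-vector} we construct the series. In \S\ref{sec-roots} we study the bilinear map $\omega$ which measures how far an adjoint operator is from being a derivation. In \S\ref{sec-kernel} we show that, in a simple non-Lie superalgebra, $\omega$ is nondegenerate on the root spaces with nonzero roots. In \S\ref{sec-few} we deduce that there are at most two nonzero roots. The two resulting cases are treated in \S\S\ref{sec-two} and \ref{sec-one}. The theorems are formulated in \S\ref{sec-main}, and \S\ref{sec-quest} lists what remains open.

\section*{Notation and conventions}

Unless stated otherwise, the ground field $K$ is algebraically closed of characteristic $\ne2,3$. The even and odd parts of a superalgebra $L$ are $L_\ev$ and $L_\od$. Ideals are graded.

Multilinear formulas are written as if all arguments were even, with the usual Koszul signs understood. The words \textit{symmetric}, \textit{skew}, \textit{alternating}, \textit{commuting} and \textit{linear} have their super meaning. We often use that a trilinear map which is symmetric in its first two arguments and skew in the last two is zero.

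The linearization of (\ref{bl}) says that
\begin{equation}\label{S}
S(a,b,c,d)=J(a,b,cd)+J(c,d,ab)\quad\text{is alternating.}
\end{equation}

\section{Superalgebras of vector type}\label{sec-vector}

Let $\Gamma$ be a unital commutative associative algebra, $P$ an invertible $\Gamma$-module, and $Q=P\otimes_\Gamma P$. Recall that permutations act trivially on the tensor powers of an invertible module. Let $T:Q\to\Gamma$ be a $K$-linear map such that
$$
\partial_q(r)=T(rq)-rT(q)\qquad(r\in\Gamma,\ q\in Q)
$$
is $\Gamma$-linear in $q$. Then each $\partial_q$ is a derivation of $\Gamma$. An ideal of $\Gamma$ is \textit{stable} if all the $\partial_q$ preserve it.

\begin{definition}
The triple $(\Gamma,P,T)$ is \textit{admissible} if $T\ne0$ and the only stable ideals are $0$ and $\Gamma$. The superalgebra $B(\Gamma,P,T)$ has even part $T(Q)$, odd part $P$, and multiplication
$$
e\cdot f=0,\qquad e\cdot b=-b\cdot e=eb,\qquad b\cdot c=T(b\otimes c)
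$$
for $e,f\in T(Q)$ and $b,c\in P$.
\end{definition}

If $P=\Gamma$, then $T=\partial+\tau$ for a derivation $\partial$ and an element $\tau\in\Gamma$, and we write $B(\Gamma,\partial,\tau)$. Thus $B_2=B(K,0,1)$. An infinite-dimensional example in characteristic zero is $B(K[t],d/dt,0)$.

\begin{proposition}\label{vector}
For an admissible triple, $B(\Gamma,P,T)$ is a simple binary Lie superalgebra which is not a Lie superalgebra.
\end{proposition}

\begin{proof}
Take $y=e+b$ and $z=f+c$ in the Grassmann envelope, with $b,c$ coming from $P$. Compute in the tensor algebra of $P$, tensored with the Grassmann algebra. There $b^2=c^2=0$. Put $q=bc$ and $w=ec-fb$. Then $y\cdot z=w+T(q)$, and
$$
y\cdot(z\cdot(y\cdot z))=efw-eT(q)c-T(fq)b+T\big(efq-T(q)q\big).
$$
The expression $\partial_{bc}(f)b'$ is alternating in $b,c,b'$, so $T(fq)b=fT(q)b$. The map $(q,q')\mapsto T(q)q'+T(q')q$ factors through $Q\otimes_\Gamma Q$, and $q^2=0$, so $T(q)q=0$. What remains is
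$$
efw-T(q)(ec+fb)+T(efq),
$$
which changes sign when $y$ and $z$ are interchanged. Hence $y\cdot(z\cdot(y\cdot z))=z\cdot(y\cdot(y\cdot z))$, which is (\ref{bl}).

If all $\partial_q$ vanish, then $\Gamma$ is a field and simplicity is clear. Otherwise their values generate a nonzero stable ideal, so $1=\sum\partial_{q_i}(r_i)$ for some $q_i,r_i$. Then $q=\sum\partial_q(r_i)q_i$, so $\partial_q\ne0$ whenever $q\ne0$.

Let $I\ne0$ be an ideal of the superalgebra; then $I_\od\ne0$. Let $Q'\subseteq Q$ be spanned by the $b\otimes c$ with $c\in I_\od$, and let $\mathfrak a$ be the ideal of $\Gamma$ generated by $T(Q')$. It is nonzero, as it contains $\partial_q(\Gamma)$ for $q\in Q'$. We have $\mathfrak aP\subseteq I$, hence $\mathfrak aQ\subseteq Q'$, hence $\mathfrak a$ is stable. So $\mathfrak a=\Gamma$, and $I$ is the whole superalgebra.

Finally, $J(e,b,c)=\pm2T(eb\otimes c)$. This is not identically zero, because $T(Q)P=P$ by simplicity.
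\end{proof}

In characteristic $p$, put $O_n=K[t_1,\dots,t_n]/(t_1^p,\dots,t_n^p)$.

\begin{proposition}\label{finite}
The finite-dimensional superalgebras of Proposition {\rm\ref{vector}} are $B_2$ and, in characteristic $p$, the superalgebras $B(O_n,\partial,\tau)$, where $n\ge1$, $\tau\in O_n$, and $\partial$ is a derivation leaving no nonzero proper ideal invariant. The latter have dimension $(p^n|p^n)$ or $(p^n-1|p^n)$. Two of them, given by $T$ and $T'$, are isomorphic if and only if $n$ is the same and $\varphi(T(r))=T'(\varphi(gr))$ for all $r$, for some automorphism $\varphi$ and some unit $g$ of $O_n$.
\end{proposition}

\begin{proof}
The algebra $\Gamma=\End_\Gamma P$ is finite-dimensional and has no nonzero proper ideals invariant under all derivations. In characteristic zero derivations preserve the radical, so $\Gamma=K$. In characteristic $p$ such an algebra is $K$ or $O_n$ by Harper's theorem \cite{harper}. As $\Gamma$ is local, $P$ is free.

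A nonzero $h\in\Ker T$ generates a stable ideal, so it is a unit. The ratio of two such elements is killed by $\partial$. Subtracting its constant term gives a generator of a proper stable ideal, so the ratio is a scalar. Thus $\dim\Ker T\le1$.

We claim that $\Gamma$ consists of all operators $r$ on the odd part with $r(b)\cdot c=b\cdot r(c)$. Indeed, $c=1$ gives $r(b)-r(1)b\in\Ker T$. If $\Ker T=Kh\ne0$, write this difference as $\lambda(b)h$. Then $\lambda(b)T(hc)=\lambda(c)T(hb)$, and $\lambda=0$ because $T$ has rank $\ge2$. So every isomorphism is semilinear on the odd part, that is, of the form $b\mapsto\varphi(g_1b)$ with $g_1$ a unit. This gives the criterion with $g=g_1^2$, and every unit of $O_n$ is a square.
\end{proof}

Both dimensions occur for each $n$. Take for $\partial$ the standard nilpotent derivation of the divided power algebra of dimension $p^n$ in one variable, and $\tau=1$ or $0$.

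\section{Root spaces}\label{sec-roots}

From now on $L$ is a binary Lie superalgebra and $x\in L_\ev$ is such that $D=\ad x:a\mapsto xa$ is locally finite. Let $L=\bigoplus L_\alpha$ be the decomposition into generalized eigenspaces of $D$. Let $u_\alpha$ denote the component of $u$ in $L_\alpha$, and put $V=\bigoplus_{\alpha\ne0}L_\alpha$. Define
$$
\omega(a,b)=J(x,a,b)=D(ab)-(Da)b-a(Db).
$$
Applying (\ref{S}) to $x,a,x,b$ and to $x,a,b,c$, we get
\begin{gather}
\omega(Da,b)=\omega(a,Db),\label{selfadj}\\
\omega(a,bc)+J(Da,b,c)\quad\text{is alternating.}\label{basic}
\end{gather}
By (\ref{selfadj}), $Z=\set{z}{\omega(z,L)=0}$ is $D$-invariant, so $Z=\bigoplus Z_\alpha$.

For a multilinear expression $f$, let $D_af$ be the result of replacing the argument $a$ by $Da$, and $Df$ the result of applying $D$ to the value. For example, $\omega(a,b)=(D-D_a-D_b)(ab)$.

Suppose the arguments run over $D$-invariant subspaces of root spaces, and the values lie in a root space. On finite-dimensional invariant subspaces, $D,D_a,D_b,\dots$ are commuting operators with one eigenvalue each. So a polynomial $\psi$ in them which is nonzero at the corresponding roots can be \textit{cancelled}: if $\psi f$ vanishes, or takes values in a $D$-invariant subspace, then so does $f$. If $\psi$ does not involve $D$ itself, no condition on the values is needed.

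\begin{lemma}\label{roots}\hfill
\begin{enumerate}
\item If $\alpha\ne\beta$, then $\omega(L_\alpha,L_\beta)=0$ and $L_\alpha L_\beta\subseteq L_{\alpha+\beta}$. Also $Z_\alpha L_\alpha\subseteq L_{2\alpha}$.
\item If $\alpha,\beta,\gamma$ are distinct, then $J(L_\alpha,L_\beta,L_\gamma)=0$. If $\beta,\gamma$ are distinct and nonzero, then $L_\beta L_\gamma\subseteq Z$.
\item If $\alpha\ne0,\beta$, then for $a\in L_\alpha$ and $b,c\in L_\beta$
\begin{equation}\label{main-eq}
(D_b-D_a)J(a,b,c)=(D_c-D_a)J(a,b,c)=\omega(a,bc).
\end{equation}
\item If $\beta\ne0$, then for $e\in L_0$ and $b,c\in L_\beta$ we have $\omega(eb,c)=\omega(b,ec)$, and
\begin{equation}\label{zero-eq}
(D_b-D_e)J(e,b,c)=(D_c-D_e)J(e,b,c)=\omega(e,bc)+\omega(eb,c).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Cancel $D_a-D_b$ in (\ref{selfadj}). Wherever $\omega$ vanishes, $D$ satisfies the Leibniz rule.

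For the rest, put $J=J(a,b,c)$, $\omega_1=\omega(a,bc)$, $\omega_2=\omega(b,ca)$, $\omega_3=\omega(c,ab)$. By (\ref{basic}),
$$
\omega_1+D_aJ=\omega_2+D_bJ=\omega_3+D_cJ.
$$

(ii) By (i), $\omega_1=0$ unless $\alpha=\beta+\gamma$, and similarly for $\omega_2,\omega_3$. At most one of these three equalities holds for distinct roots. So two of the $\omega_i$ vanish, hence so does $J$, and then the third. For the second claim take $\alpha=\beta+\gamma$.

(iii) Here $\omega_2=\omega_3=0$ by (i).

(iv) Let $a=e$ and $\varepsilon=D_b-D_c$. By (\ref{selfadj}),
$$
\varepsilon(D_e-D_b-D_c)\omega_1=\varepsilon\,\omega(e,\omega(b,c))=0,
$$
so $\varepsilon\omega_1=0$. By (\ref{selfadj}) and (i), $\varepsilon\omega_2=D_e\omega_2$ and $\varepsilon\omega_3=-D_e\omega_3$. Apply $\varepsilon$ to
$$
(D_b+D_c-2D_e)J=2\omega_1-\omega_2-\omega_3 .
$$
The right-hand side becomes $D_e(\omega_3-\omega_2)=D_e\varepsilon J$. Cancelling $D_b+D_c-3D_e$, we get $\varepsilon J=0$ and $\omega_2=\omega_3$. The claims follow.
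\end{proof}

\begin{lemma}\label{support}
Let $\alpha\ne0$ and $z\in Z_\alpha$. Then $zL_\beta\subseteq Z$ for $\beta\ne\alpha$, and $J(z,L_\beta,L)=0$ for $\beta\ne\alpha,2\alpha$. If $zL_\alpha\subseteq Z$, then also $J(z,L_{2\alpha},L)=0$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{roots}(ii),(iv). Let $\beta\ne\alpha$, and consider $J(z,L_\beta,L_\gamma)$. It vanishes for $\gamma\ne\alpha,\beta$ by Lemma \ref{roots}(ii), and for $\gamma=\beta$ by (\ref{main-eq}) with $a=z$. For $\gamma=\alpha$, by (\ref{main-eq}) or (\ref{zero-eq}), it vanishes if $\omega(L_\beta,zL_\alpha)=0$. It remains to recall that $zL_\alpha\subseteq L_{2\alpha}$.
\end{proof}

\section{The kernel of $\omega$}\label{sec-kernel}

For $\alpha\ne0$ put $Y_\alpha=\set{z\in Z_\alpha}{zL_\alpha\subseteq Z}$, and let $Y=\bigoplus Y_\alpha$. This subspace is $D$-invariant. We use the equality $J(z,b,c)=0$ in the form
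\begin{equation}\label{jac}
(zb)c=z(bc)+(zc)b.
\end{equation}

\begin{lemma}\label{Y}
If $\alpha\ne0$ and $\gamma\ne0,\pm\alpha$, then $Z_\alpha L_\gamma\subseteq Y$. The subspace $I=Y+\sum Y_\alpha L_{-\alpha}$ is an ideal.
\end{lemma}

\begin{proof}
Throughout, $z\in Z_\alpha$ and $d\in L_{-\alpha}$. Note that $zd\in Z_0$.

\textit{Step 1}: $(zd)L_{-2\alpha}\subseteq Z$. For $c,c'\in L_{-2\alpha}$ put $\Phi=J(zd,c,c')$ and $\Psi=\omega((zd)c,c')$. By (\ref{zero-eq}),
$$
(D_{c'}-D_z-D_d)\Phi=\Psi .
$$
By Lemma \ref{support}, $\Phi=S(z,d,c,c')=-S(z,c,d,c')=-J(c',zc,d)$. By (\ref{jac}), $(zc)d\equiv(zd)c$ modulo $Z$. So (\ref{main-eq}), applied to $c',zc,d$, gives
$$
(D_d-D_{c'})\Phi=\Psi .
$$
Hence $(2D_{c'}-D_z-2D_d)\Phi=0$. The value of this operator is $-3\alpha$, so $\Phi=\Psi=0$.

\textit{Step 2}: the first claim. Let $b\in L_\gamma$ and $c\in L_{\alpha+\gamma}$. Then $zb\in Z$, (\ref{jac}) holds, and $z(bc)\in Z$. Also $(zc)b\in Z$, by Lemma \ref{roots}(ii) if $\gamma\ne-2\alpha$, and by Step 1 otherwise. So $zb\in Y$.

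\textit{Step 3}: $Y_\alpha L_\gamma\subseteq Y$ also for $\gamma=0,\alpha$. Let $z\in Y_\alpha$, and take $b,c$ as in Step 2. Again $zb\in Z$, and (\ref{jac}) holds by Lemma \ref{support}. Its right-hand side lies in $zL_\alpha+Z_{2\alpha}L_0$ if $\gamma=0$, and in $L_\alpha L_{3\alpha}$ if $\gamma=\alpha$. In both cases it lies in $Z$.

\textit{Step 4}: $(zd)L_{-\alpha}\subseteq Y$. Let $c,c'\in L_{-\alpha}$ and $f\in L_{-2\alpha}$. By (\ref{jac}) and Step 2,
$$
(zd)c-(zc)d=z(dc)_{-2\alpha}\in Y .
$$
So $\omega((zd)c,c')$ and $J((zd)c,c',f)$ are symmetric in $d,c$. They are also skew in $c,c'$: the first by Lemma \ref{roots}(iv), the second because it equals $S(zd,c,c',f)$. So both vanish, and (\ref{main-eq}) gives $(zd)c\in Y$.

Steps 2 and 3 give $YL\subseteq I$. Let $z\in Y_\alpha$ and $c\in L_\gamma$. If $\gamma\ne-\alpha$, then $(zd)c=z(dc)+(zc)d\in YL$. If $\gamma=-\alpha$, use Step 4.
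\end{proof}

From here to the end of \S\ref{sec-one}, we assume that $L$ is simple, $L$ is not a Lie superalgebra, and $V\ne0$.

\begin{proposition}\label{nondeg}
$Z_\alpha=0$ for all $\alpha\ne0$.
\end{proposition}

\begin{proof}
Suppose first that $I=L$ in Lemma \ref{Y}. Then $V=Y$, $L_0=\sum_{\beta\ne0} L_\beta L_{-\beta}$ and $\omega=0$. So the root decomposition is a grading, and $J(L_\alpha,L_\beta,L)=0$ whenever $0\ne\alpha\ne\beta$. We show that $J=0$, which is a contradiction.

Let $z\in L_{-\beta}$ and $d\in L_\beta$ with $\beta\ne0$. For $e,f\in L_0$,
$$
J(zd,e,f)=S(z,d,e,f)=-J(ze,d,f)=0,
$$
so $J$ vanishes on $L_0$.

Next let $a,b,c\in L_\alpha$ with $\alpha\ne0$. If $u,v$ lie in root spaces whose roots are nonzero and have sum $\alpha$, then $S(u,b,v,c)=0$ and $J(u,v,bc)=0$. So $J(uv,b,c)=0$. The space $L_\alpha=xL_\alpha$ is spanned by the elements
$$
(zd)a=z(da)+(za)d .
$$
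If $\beta\ne\pm\alpha$, both summands are products $uv$ as above. Otherwise we may assume $\beta=\alpha$, and the first summand is such a product. Then $J((zd)a,b,c)$ is symmetric in $d,a$. It is skew in $a,b$, being equal to $S(zd,a,b,c)$. So it vanishes, and $J=0$.

Hence $I=0$. In particular, $Z_\alpha L_\gamma=0$ for $\alpha\ne0$ and $\gamma\ne0,\pm\alpha$. Take $z\in Z_\alpha$, $b\in L_\alpha$, $c\in L_{2\alpha}$, and put $w=c(zb)=J(c,z,b)$. By (\ref{main-eq}),
$$
(D_b-D_c)w=\omega(c,zb)=(D-D_c-D_z-D_b)w ,
$$
so $w\in L_{3\alpha}$.

Let $d\in L_{3\alpha}$. Then $zd=0$ and $J(z,d,L)=0$, so $S(z,b,c,d)=0$. Also $J(z,b,cd)=0$ by Lemma \ref{support}, since $cd\in L_{5\alpha}$. Thus $J(d,c,zb)=0$. By (\ref{main-eq}) this gives $w\in Z$, so $dw\in L_{6\alpha}$. On the other hand, expanding the Jacobian gives $dw\in L_{2\alpha}L_{5\alpha}\subseteq L_{7\alpha}$. So $dw=0$, and $w\in Y=0$. Consequently $\omega(c,zb)=0$, and $z\in Y=0$.
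\end{proof}

\section{At most two nonzero roots}\label{sec-few}

For $\beta\ne0$ and $b,c\in L_\beta$ put
$$
b\circ c=(bc)_\beta,\qquad b\times c=(bc)_{-\beta},\qquad\pi(b,c)=(bc)_0 .
$$
We say that an operation $*$ is \textit{balanced} if $(eb)*c=b*(ec)$ for all $e\in L_0$. This includes $e=x$.

\begin{lemma}\label{tools}
Let $\beta\ne0$ and $a,b,c\in L_\beta$.
\begin{enumerate}
\item If $\gamma\ne0,\pm\beta$, then both $L_\beta$ and $L_\beta L_{-\beta}$ annihilate $L_\gamma$.
\item $(eb)c-b(ec)\in L_{2\beta}$ for $e\in L_0$. So $\circ$, $\times$ and $\pi$ are balanced.
\item The following expressions are alternating:
\begin{gather}
(D-D_a-D_b)\big(a\times(b\circ c)\big),\label{alt1}\\
(D-D_a-D_b)\pi(a,b\circ c)+(D_a-D_b)\big(a(b\times c)\big),\label{alt2}\\
(D-D_a-D_b)\big(a\circ(b\circ c)\big)+(D_a-D_b)\big(a\,\pi(b,c)\big).\label{alt3}
\end{gather}
\item Let $*$ be one of $\circ,\times,\pi$, and suppose that $(D-D_a-D_b)(a*(b\circ c))$ is alternating. Then $a*(b\circ c)$ is alternating, and $a*(e(b\circ c))=a*((eb)\circ c)$ for $e\in L_0$.
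\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use Lemma \ref{roots}(ii) and Proposition \ref{nondeg}.

(ii) By Lemma \ref{roots}(iv), the difference is killed by $D-D_e-D_b-D_c$.

(iii) By (i) and (ii), $D_b(a(bc))=D_c(a(bc))$. So the cyclic sum of this expression is alternating, and it differs from $J(Da,b,c)$ by $(D_a-D_b)(a(bc))$. By (\ref{basic}),
$$
\omega(a,bc)+(D_a-D_b)(a(bc))
$$
is alternating. Modulo $L_{2\beta}$, the first term is $(D-2D_a)(a(b\circ c))$. Now take the components in $L_{-\beta}$, $L_0$ and $L_\beta$.

(iv) Put $f=a*(b\circ c)$ and $g=(D-D_a-D_b)f$. Since $D_bg=D_cg$ and $g$ is alternating, $D_ag=D_bg$. Cancelling, $D_af=D_bf=D_cf$. So $g=(D-\frac23(D_a+D_b+D_c))f$. This operator commutes with permutations and can be cancelled, so $f$ is alternating. Being balanced in $b,c$, it is then balanced in any two arguments.
\end{proof}

Put $C_\beta=\set{y\in L_\beta}{y\times L_\beta=0}$. This subspace is $L_0$-invariant.

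\begin{lemma}\label{C}
Let $y\in C_\beta$ and $b\in L_\beta$. Then $y\circ b\in C_\beta$, and each of $y\circ b$, $\pi(y,b)$, $yL_{-\beta}$ annihilates $L_{-\beta}$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{alt1}) and Lemma \ref{tools}(iv). Let $a,a',a''\in L_{-\beta}$. By (\ref{main-eq}), $J(a,y,b)=0$. Its components in $L_0$ and $L_{-\beta}$ are $a(y\circ b)$ and $a\,\pi(y,b)$.

By (\ref{main-eq}) again, $J(y,a,a')$ has no component in $L_{-\beta}$. This says $(ya)a'=(ya')a$. So $\omega((ya)a',a'')$ is symmetric in $a,a'$ and skew in $a',a''$. It vanishes, and $(ya)a'=0$ by Proposition \ref{nondeg}.
\end{proof}

Put
$$
N=\set{e\in L_0}{eV=0},\qquad W_\beta=\set{y\in C_\beta}{(yL)_0\subseteq N},\qquad W=\bigoplus_{\beta\ne0}W_\beta .
$$
The annihilator in $L_0$ of any $L_\beta$ with $\beta\ne0$ is $D$-invariant. Hence so are $N$ and $W$.

\begin{lemma}\label{cross}
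Let $\beta$ be arbitrary and $\alpha\ne0,\pm\beta$. Then $(L_\beta L_\beta)_\alpha\subseteq W$.
\end{lemma}

\begin{proof}
Let $a\in L_\alpha$, $b,c\in L_\beta$ and $u=bc$. Then $J(a,b,c)\equiv au_\alpha+au_{-\alpha}$ modulo $L_\alpha$. The components of (\ref{main-eq}) in $L_{-\alpha}$ and $L_0$ give
\begin{gather}
(D-D_a-D_b)(a\times u_\alpha)=0,\notag\\
(D_b-D_a)(au_{-\alpha})=(D-D_a-D_b)\pi(a,u_\alpha).\label{T}
\end{gather}
The first equality shows that $u_\alpha\in C_\alpha$, unless $\beta=-2\alpha$.

Suppose $\beta=-2\alpha$; then we already know that $u_{-\alpha}\in C_{-\alpha}$. Let $d\in L_{-\alpha}$. As $ab=dc=0$, we have $S(d,a,b,c)=0$. By (\ref{zero-eq}) and Lemma \ref{tools}(i), $J(da,b,c)=0$. Hence
$$
J(d,a,u_\alpha)+J(d,a,u_{-\alpha})=J(d,a,u)=0 .
$$
By (\ref{main-eq}), the second summand vanishes, since $d\times u_{-\alpha}=0$. So the first one vanishes, which gives $\omega(d,a\times u_\alpha)=0$. Thus $u_\alpha\in C_\alpha$ in this case as well.

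Now apply Lemma \ref{C} to $u_{-\alpha}$ and $u_\alpha$. The left-hand side of (\ref{T}) annihilates $L_\alpha$, and the right-hand side annihilates $L_{-\alpha}$. The left-hand side annihilates the rest of $V$ by Lemma \ref{tools}(i). So both sides lie in $N$. Cancelling, $\pi(a,u_\alpha)\in N$ and $au_{-\alpha}\in N$. The same holds with $-\alpha$ in place of $\alpha$.
\end{proof}

\begin{lemma}\label{W}
$W=0$ and $N=0$.
\end{lemma}

\begin{proof}
We first show that $WL\subseteq W+N$. Let $y\in W_\beta$ and $a,b\in L_\beta$. The value of (\ref{alt2}) at $(y,b,a)$ lies in $N$. Hence so does its value at $(a,y,b)$, and therefore $\pi(a,y\circ b)\in N$. With Lemma \ref{C} this gives $y\circ b\in W$. With Lemma \ref{cross} we get $WV\subseteq W+N$.

Let $e\in L_0$ and $d\in L_{-\beta}$. Then $ey\in C_\beta$ and $\pi(ey,b)\in N$. Further, $(ey)d=eh-y(ed)$, where $h=yd\in N\cap Z$. Here $eh\in L_0$, so $J(V,e,h)=0$ by (\ref{main-eq}), and $eh\in N$. Thus $ey\in W$.

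For $e,f\in L_0$ and $a\in L_\beta$, the component of (\ref{main-eq}) in $L_\beta$ shows that
\begin{equation}\label{action}
a(ef)_0+e(fa)+f(ae)\in K[D]\big(L_\beta\circ(L_0L_0)_\beta\big).
\end{equation}
By Lemma \ref{cross}, $(L_0L_0)_\beta\subseteq W$, so the right-hand side lies in $W$. It follows that
$$
W+\set{e\in L_0}{eV\subseteq W}
$$
is an ideal. It contains $N$, so it remains to exclude the case $W=V$.

In that case $(VV)_0\subseteq N$. Fix $\beta\ne0$ with $L_\beta\ne0$. By (\ref{alt3}) and Lemma \ref{tools}(iv), $a\circ(b\circ c)$ is alternating on $L_\beta$. Then
$$
d\circ(a\circ(b\circ c))=(b\circ c)\circ(d\circ a)
$$
is alternating in all four arguments. It also changes sign under the even permutation which interchanges the two pairs, so it is zero.

Let $U=L_\beta\circ L_\beta$, and let $U'$ be the smallest $L_0$-invariant subspace containing $U$. By (\ref{action}), $V+\set{e\in L_0}{eL_\beta\subseteq U'}$ is a nonzero ideal. So it contains $x$, and $U'=L_\beta$. By Lemma \ref{tools}(iv), $L_\beta\circ U'=L_\beta\circ U$. Hence
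$$
U=L_\beta\circ U=L_\beta\circ(L_\beta\circ U)=0 ,
$$
and $L_\beta=U'=0$, a contradiction.
\end{proof}

\begin{proposition}\label{three}
After rescaling $x$, we have $L=L_{-1}\oplus L_0\oplus L_1$ with $L_1\ne0$. Moreover, $L_0L_0=0$, $L_0=(VV)_0$, and $L_0$ acts faithfully on $V$.
\end{proposition}

\begin{proof}
By Lemmata \ref{cross} and \ref{W}, $L_\beta L_\beta\subseteq L_{-\beta}+L_0+L_\beta$ for every $\beta$, including $\beta=0$. By (\ref{main-eq}), $J(V,L_0,L_0)=0$. So for $e,f\in L_0$ the product $ef$ acts on $V$ as the commutator of the actions of $e$ and $f$. All three operators are self-adjoint for $\omega$, while a commutator of self-adjoint operators is skew-adjoint. Thus $ef\in N=0$. Since $LL=L$, we get $L_0=(VV)_0$.

Fix a nonzero root $\alpha$. For $\gamma\ne0,\pm\alpha$ we have $J(L_\gamma,L_{\pm\alpha},L_{\pm\alpha})=0$ by (\ref{main-eq}), so $\pi(L_{\pm\alpha},L_{\pm\alpha})$ annihilates $L_\gamma$. With Lemma \ref{tools}(i), this shows that
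$$
L_\alpha+L_{-\alpha}+\set{e\in L_0}{eL_\gamma=0\text{ for all }\gamma\ne0,\pm\alpha}
$$
is an ideal. So there are no other nonzero roots.
\end{proof}

For $e\in L_0$ let $\bar e=D^{-1}\ad e$, an operator on $V$. These operators commute with each other and with $D$, and $\bar x=1$. Let $R$ be the algebra they generate.

Since $L_0L_0=0$ and $L_{\pm2}=0$, equality (\ref{zero-eq}) now reads
$$
D_b\big(e(bc)-2(eb)c\big)=(D-2D_b)\big((eb)c\big).
$$
That is, $e((Db)c)=D((eb)c)$. Replacing $b$ by $D^{-1}b$, we see that \textit{$\circ$ and $\times$ are $R$-bilinear}.

\section{Two nonzero roots}\label{sec-two}

\begin{proposition}\label{M7}
If $L_{-1}\ne0$, then $L$ is the split $7$-dimensional simple Malcev algebra over a field extension of $K$.
\end{proposition}

\begin{proof}
\textit{Step 1}: $R$ is a field. By Lemma \ref{C} and the $R$-bilinearity of $\times$, the subspace $C_1+\set{e\in L_0}{eL_{-1}=0}$ is an ideal. It is proper, hence zero. Likewise $C_{-1}=0$. So $R$ acts faithfully on each of $L_{\pm1}$. By (\ref{alt1}) and Lemma \ref{tools}(iv), $D(b\circ c)=(Db)\circ c$.

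Let $a\in L_{-1}$ and $b,c\in L_1$, and put $u=b\times c$ and $G=(ba)c-(ca)b$. The three components of (\ref{main-eq}) are
\begin{align}
(D_b-D_a)\big(a(b\circ c)\big)&=-(D_a+D_b)\pi(a,u),\label{m1}\\
(D_b-D_a)\big(a\,\pi(b,c)\big)&=-D_b(a\circ u),\label{m2}\\
(D_b-D_a)G&=(D-D_a-D_b)(a\times u).\label{m3}
\end{align}
It also gives $D_bG=D_cG$. Replacing $x$ by $-x$, we get the same formulas with $L_1$ and $L_{-1}$ interchanged.

The right-hand sides of (\ref{m2}) and (\ref{m3}) are $R$-linear in $c$. Hence so are $a\,\pi(b,c)$ and $(ca)b$. By faithfulness, the map $V\times V\to R$ sending $(v,v')$ to $\overline{(vv')_0}$ is $R$-bilinear. So the image of $L_0$ in $R$ is an ideal containing $1$, and $e\mapsto\bar e$ identifies $L_0$ with $R$. In this way $R$ acts on $L$, commuting with all multiplications. By simplicity, its nonzero homogeneous elements act bijectively, and so they are invertible in $R\simeq L_0$. Odd elements have square zero, so there are none.

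Thus $R$ is a field, $L$ is an $R$-superalgebra, and $L_0=Rx$. We regard $\pi$ as a scalar form, and write $ba=\langle b,a\rangle x$.

\textit{Step 2}: $\pi=0$. By (\ref{m2}),
$$
a\circ u=\pi(b,c)Da-\pi(D^{-1}b,c)D^2a .
$$
Suppose $\pi(b+D^{-1}b,c)\ne0$ for homogeneous $b,c$. Then $u$ is even, and $a\mapsto a\circ u$ is bijective on $L_{-1}$. But $u\circ u=0$, so $u=0$, which is absurd. As $1+D^{-1}$ is invertible on $L_1$, we get $\pi=0$ on $L_1$, and likewise on $L_{-1}$. Now (\ref{m1}) gives $\langle b\circ c,a\rangle=0$. The pairing is nonzero, since $x\in LL$.

\textit{Step 3}: $D$ is diagonal. Put $n=\pm D-1$ on $L_{\pm1}$. This operator is locally nilpotent, and $\langle nb,a\rangle=\langle b,na\rangle$. For fixed $a$, consider the operator $s(b)=\langle b,a\rangle n-\langle nb,a\rangle$ on $L_1$. The equality $D_bG=D_cG$ says that $s(b)c=-s(c)b$. Hence $s(nb)=ns(b)$, that is,
$$
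\langle b,a\rangle n^2-2\langle nb,a\rangle n+\langle n^2b,a\rangle=0 .
$$
If $n\ne0$ on $L_1$, apply this to a vector $c$ with $nc\ne0=n^2c$. In any case we get $\langle nb,a\rangle=0$. So $\Sigma=\langle b,a\rangle nc$ is skew in $b,c$, and $n\Sigma=0$.

Put $G_0=\langle b,a\rangle c-\langle c,a\rangle b$. Then
$$
G=DG_0=G_0+2\Sigma,\qquad D_bG_0=G_0+\Sigma,\qquad D_aG_0=-G_0,
$$
and $D\Sigma=D_b\Sigma=-D_a\Sigma=\Sigma$. So (\ref{m3}) has the unique solution
\begin{equation}\label{cross-product}
a\times(b\times c)=2\langle b,a\rangle c-2\langle c,a\rangle b+3\langle b,a\rangle nc .
\end{equation}
Symmetrically, for $d\in L_1$,
$$
d\times(a\times u)=2\langle d,a\rangle u-\langle d,u\rangle(2+3n)a .
$$
Compare this with (\ref{cross-product}) multiplied by $d$. With $\phi(d,b,c)=\langle d,b\times c\rangle$, we obtain
\begin{multline}\label{phi}
\phi(d,b,c)(2+3n)a\\
=2\big(\langle d,a\rangle b\times c+\langle b,a\rangle c\times d+\langle c,a\rangle d\times b\big)+3\langle b,a\rangle(nc)\times d .
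\end{multline}
The right-hand side is alternating in $b,c,d$, so $\phi$ is alternating. The same holds on $L_{-1}$. It follows that the sum of the two kernels of the pairing is an ideal. So the pairing is nondegenerate, whence $n=0$ and $\circ=0$. Also $\phi\ne0$, because $C_1=0$.

\textit{Step 4}: the multiplication table. Pairing (\ref{phi}) with $f\in L_1$, we get
$$
\phi(d,b,c)f=\phi(f,b,c)d+\phi(d,f,c)b+\phi(d,b,f)c .
$$
Choose $d,b,c$ from a homogeneous basis so that $\phi(d,b,c)\ne0$. Then they span $L_1$. Suppose an odd basic element occurs $m\ge1$ times among them. Taking it for $f$ gives $(m+1)\phi(d,b,c)=0$, which is impossible for $m\le3$. So $L_1$ is even and $3$-dimensional.

Take a basis $b_1,b_2,b_3$ with $\phi(b_1,b_2,b_3)=1$, and the dual basis $a_1,a_2,a_3$ of $L_{-1}$. By (\ref{cross-product}), for cyclic permutations $(i,j,k)$ of $(1,2,3)$,
$$
xb_i=b_i,\quad xa_i=-a_i,\quad b_ia_i=x,\quad b_ib_j=a_k,\quad a_ia_j=-2b_k ,
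$$
and the remaining products of basic elements are zero or follow by anticommutativity. Up to scaling of the basis, this is the standard table of the split simple Malcev algebra.
\end{proof}

\section{One nonzero root}\label{sec-one}

\begin{proposition}\label{B}
If $L_{-1}=0$, then $L\simeq B(\Gamma,P,T)$ for an admissible triple.
\end{proposition}

\begin{proof}
Now $V=L_1$, and $W=0$ means that $\pi$ is nondegenerate. By (\ref{alt2}) and Lemma \ref{tools}(iv), $\pi(a,b\circ c)$ is alternating and $D(b\circ c)=(Db)\circ c$. For $r\in R$ put
$$
\sigma_r(b,c)=\overline{\pi(rb,c)}-r\,\overline{\pi(b,c)}\in R .
$$

\textit{Step 1}: $\sigma_r(b,c)a$ is alternating in $a,b,c$. Let $e\in L_0$. In
$$
S(e,a,b,c)=J(e,a,bc)+J(ea,b,c),
$$
the first summand equals $e(a(b\circ c))-2(ea)(b\circ c)$. The second equals $(ea)(bc)-a((eb)c)$ plus the cyclic sum of $a((eb)c)$, and that sum is alternating. Taking components in $V$, we find that
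$$
A_e(a,b,c)=\pi(eb,c)a-e\big(\pi(b,c)a\big)-e\big(a\circ(b\circ c)\big)
$$
is alternating. It is $R$-linear in $a$, hence in $b$. Therefore
$$
D^2\sigma_{\bar e}(b,c)a=A_e(a,b,c)-A_x(a,\bar eb,c)=(A_e-\bar eA_x)(a,b,c)
$$
is alternating. In particular, $\sigma_{\bar e}$ is $R$-bilinear. Since
$$
\sigma_{rr'}(b,c)=\sigma_r(r'b,c)+r\sigma_{r'}(b,c),
$$
both properties extend to all $r\in R$, and $r\mapsto\sigma_r(b,c)$ is a derivation of $R$.

Call a graded ideal $\mathfrak a$ of $R$ \textit{stable} if these derivations preserve it. In that case $\mathfrak aV+\set{e\in L_0}{\bar e\in\mathfrak a}$ is an ideal of $L$. If $\mathfrak a\ne0$, this ideal contains $x$. So the only stable ideals are $0$ and $R$.

\textit{Step 2}: there are homogeneous $R$-bilinear forms $s_i:V\times V\to R$ and elements $b_i,c_i$ such that each $s_i(b,c)a$ is alternating and $\sum s_i(b_i,c_i)=1$. The values of the $\sigma_r$ generate a stable ideal. So if $\sigma\ne0$, the claim follows from Step 1.

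If $\sigma=0$, all ideals are stable, so $R$ is a field. Then $L_0=Rx$, and we regard $\pi$ as a scalar $R$-bilinear form. The component of $J(a,b,cd)$ in $L_0$ is
$$
-2\pi(Da,b)\pi(c,d)+3\pi(c\circ d,a\circ b).
$$
Hence by (\ref{S}), $\pi(Da,b)\pi(c,d)+\pi(a,b)\pi(Dc,d)$ is alternating. Put $f=\pi(a,b)c$. As $\pi$ is nondegenerate, $g=(D_a+D_c)f$ is alternating. Since $D_cg=Dg$, also $D_ag=Dg$. Cancelling, $D_af=Df$. So $g=2Df$ and $f$ is alternating, and $\pi$ itself is the required form.

\textit{Step 3}. By Step 2, $a=\sum s_i(a,b_i)c_i$ for all $a\in V$. So $V$ is a finitely generated projective $R$-module. Let $\mathfrak m$ be a maximal ideal of $R$. Some $s_i$ induces a nonzero skew form $s$ on $V/\mathfrak mV$ with $s(b,c)a=s(a,b)c$. So $V/\mathfrak mV$ is $1$-dimensional over $R/\mathfrak m$, and odd. By Nakayama's lemma, $V=RV_\od$.

Thus each derivation $r\mapsto\sigma_r(b,c)$ is an $R$-linear combination of those with odd $b,c$, and these are even. So the nil ideal $RR_\od$ is stable, and therefore zero. Hence $R$ is even and $V$ is an odd invertible $R$-module. By parity, $\circ=0$.

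Finally, $D\in\End_RV=R$, and $\ad$ embeds $L_0$ into $R$. As $\pi$ is balanced, it defines a map $T:V\otimes_RV\to R$ with image $L_0$. We have
$$
T(rb\otimes c)-rT(b\otimes c)=D\sigma_r(b,c).
$$
By Step 1 the triple $(R,V,T)$ is admissible, and $L\simeq B(R,V,T)$.
\end{proof}

\section{Main theorems}\label{sec-main}

Propositions \ref{three}, \ref{M7} and \ref{B} together give:

\begin{theorem}\label{main}
Let $L$ be a simple binary Lie superalgebra of any dimension over an algebraically closed field $K$ of characteristic $\ne2,3$. Suppose that for some even element $x$, the operator $\ad x$ is locally finite but not locally nilpotent. Then one of the following holds:
\begin{enumerate}
\item $L$ is a Lie superalgebra.
\item $L$ is the split $7$-dimensional simple Malcev algebra over a field extension of $K$.
\item $L\simeq B(\Gamma,P,T)$ for an admissible triple $(\Gamma,P,T)$.
\end{enumerate}
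\end{theorem}

To supply $x$ in finite dimension, we use Kuzmin's Engel theorem \cite{kuzmin}: a finite-dimensional binary Lie algebra in which all adjoint operators are nilpotent, is nilpotent.

\begin{theorem}\label{th-finite}
The simple finite-dimensional binary Lie superalgebras over an algebraically closed field of characteristic $\ne2,3$ are precisely the following:
\begin{enumerate}
\item The simple finite-dimensional Lie superalgebras.
\item The $7$-dimensional simple Malcev algebra.
\item $B_2$.
\item In characteristic $p>3$, the superalgebras $B(O_n,\partial,\tau)$ of Proposition {\rm\ref{finite}}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L$ be such a superalgebra, and suppose that $\ad x$ is nilpotent for all even $x$. The split null extension of $L_\ev$ by $L_\od$ is an ordinary binary Lie algebra, and its adjoint operators are nilpotent. So it is nilpotent. Then $L_\ev L_\od\ne L_\od$ if $L_\od\ne0$, and $L_\ev L_\ev\ne L_\ev$ otherwise. Both contradict $LL=L$. Thus Theorem \ref{main} applies, and it remains to use Propositions \ref{vector} and \ref{finite}.
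\end{proof}

\begin{corollary}
Let $L$ be a simple binary Lie algebra over any field of characteristic $\ne2,3$. Suppose that $L$ is locally finite-dimensional, or that some $\ad x$ is locally finite but not locally nilpotent. Then $L$ is a Malcev algebra.
\end{corollary}

\begin{proof}
Regard $L$ as an algebra over its centroid, and extend scalars to the algebraic closure. This preserves simplicity and either hypothesis. A simple algebra is not locally nilpotent, so by Kuzmin's theorem the first hypothesis implies the second. Now apply Theorem \ref{main}.
\end{proof}

\section{Further questions}\label{sec-quest}

\begin{question}
Can the hypothesis on $x$ be dropped from Theorem {\rm\ref{main}}? In particular, is every simple binary Lie algebra of characteristic zero a Malcev algebra?
\end{question}

Our method says nothing when all adjoint operators are nilpotent. That case is close to the problem of local nilpotency of Engel binary Lie algebras, which Filippov \cite{engel3} solved for the third Engel condition.

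\begin{question}
What are the simple binary Lie superalgebras of characteristic $3$?
\end{question}

In characteristic $3$ the roots $2\alpha$ and $-\alpha$ coincide, so the argument breaks down already in Lemma \ref{Y}.

\begin{thebibliography}{99}

\bibitem{ak} H. Abdelwahab and I. Kaygorodov, \textit{Simple finite-dimensional binary Lie superalgebras}, arXiv:2610.30386.

\bibitem{dn} V.T. Filippov, V.K. Kharchenko and I.P. Shestakov (eds.), \textit{Dniester Notebook: unsolved problems in the theory of rings and modules}, in: Non-Associative Algebra and Its Applications, Chapman \& Hall/CRC, 2006.

\bibitem{filippov} V.T. Filippov, \textit{Central simple Malcev algebras}, Algebra i Logika \textbf{15} (1976), 235--242.

\bibitem{engel3} V.T. Filippov, \textit{Binary Lie algebras satisfying the third Engel condition}, Siberian Math. J. \textbf{49} (2008), 744--748.

\bibitem{gainov} A.T. Gainov, \textit{Identical relations for binary Lie rings}, Uspekhi Mat. Nauk \textbf{12} (1957), no.~3, 141--146.

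\bibitem{grishkov} A.N. Grishkov, \textit{Structure and representation of binary-Lie algebras}, Math. USSR-Izv. \textbf{17} (1981), 243--269.

\bibitem{grs1} A.N. Grishkov, I.P. Shestakov and M.N. Rasskazova, \textit{New examples of binary Lie superalgebras and algebras}, Algebra i Logika \textbf{60} (2021), 557--568.

\bibitem{grs2} A. Grishkov, M. Rasskazova and I. Shestakov, \textit{Simple binary Lie and non-Lie superalgebra has solvable even part}, J. Algebra (2024).

\bibitem{harper} L.R. Harper, Jr., \textit{On differentiably simple algebras}, Trans. Amer. Math. Soc. \textbf{100} (1961), 63--72.

\bibitem{kuzmin} E.N. Kuzmin, \textit{Engel's theorem for binary Lie algebras}, Dokl. Akad. Nauk SSSR \textbf{176} (1967), 771--773.

\bibitem{malcev} A.I. Malcev, \textit{Analytic loops}, Mat. Sb. \textbf{36} (1955), 569--575.

\bibitem{shestakov} I.P. Shestakov, \textit{Simple $(-1,1)$-superalgebras}, Algebra and Logic \textbf{37} (1998).

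\end{thebibliography}

\end{document}
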